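\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Scaling Limit for the Maximal Displacement of Near-critical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start a centered branching random walk on $\Z$ with $n$ particles at the origin and offspring mean $1+\theta/n$, and let $M_{nt}$ be the largest site occupied during the first $[nt]$ generations. Neuman and Zheng showed that $M_{nt}/\sqrt n$ converges in law to the right end of the range, up to time $t$, of a super-Brownian motion. We give a short proof, which compares the recursion for the tail of $M_{nt}$ directly with smooth bounded solutions of the log-Laplace equation. It rests on Taylor's formula, the subadditivity of a concave function and one explicit barrier. The same argument allows unbounded jumps with finite variance and right tail $o(r^{-4})$, and needs no third moment of the offspring law.
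\end{abstract}

\section{Introduction and Main Results}\label{sec-intro}

How far a branching random walk travels depends on its offspring mean $\mu$. For $\mu>1$, A\"id\'ekon \cite{Aid} found the limit law of the recentered extreme position. For $\mu<1$ and light-tailed jumps, the maximum over all generations has an exponential tail, which was studied by Neuman and Zheng \cite{NZ17}.

For $\mu=1$ and centered jumps, Lalley and Shao \cite{LS} showed that this tail is asymptotic to a multiple of $x^{-2}$. Their moment assumptions were relaxed by Zhang \cite{Zhang} and Leh\'ericy \cite{Leh}. The critical case can also be approached through exit measures, as in Hou and Zhu \cite{HZ}, or through the convergence of discrete snakes \cite{JM,DR,AM}. Holmes and Perkins \cite{HP} gave general conditions for the range of a critical lattice model to converge to that of super-Brownian motion.

Our subject is the near-critical case $\mu=1+\theta/n$ with $n$ initial particles. Neuman and Zheng \cite[Theorem 1.1]{NZ21} identified the scaling limit of the maximal displacement up to generation $[nt]$. Convergence of the measure-valued process is not enough for this, since a few particles with no mass in the limit could run ahead of the others.

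The proof in \cite{NZ21}, which is the only one we know, goes by compactness. An a priori bound is drawn from the theorem of Lalley and Shao, and equicontinuity in space and in time from a discrete Feynman--Kac formula. Donsker's theorem then shows that subsequential limits solve a parabolic equation with infinite boundary values. Finally, uniqueness is proved for that singular problem, and the solution is matched with super-Brownian motion by means of estimates of Pinsky \cite{Pin}.

The proof below has none of these steps, and does not use the convergence of the particle system to super-Brownian motion. Beyond basic properties of super-Brownian motion, it quotes one result, the Laplace functional \eqref{laplace} of the occupation measure, and only for smooth test functions of compact support.

\medskip
\noindent\textbf{The model:} Fix $\theta\in\R$. In each generation every particle makes a jump distributed as an integer-valued random variable $Y$. It is then replaced, at its new site, by a number of children distributed as $\xi=\xi_n$. All jumps and offspring numbers are independent. We assume that
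\begin{equation}\label{ass-jump}
EY=0,\qquad EY^2=\sigma_R^2\in(0,\infty),\qquad P(Y>r)=o(r^{-4})\ \text{ as } r\to\infty,
\end{equation}
and that
\begin{equation}\label{ass-off}
E\xi_n=1+\frac{\theta}{n},\quad \operatorname{Var}\xi_n\to\sigma^2>0,\quad (\xi_n^2)\text{ is uniformly integrable}.
\end{equation}
Let $P_j^{\theta/n}$ be the law of the system started by $j$ particles at the origin, and let $M_k$ be the largest site occupied in generations $0,\dots,k$. Set
\[
u_k^{\theta/n}(z)=P_n^{\theta/n}(M_k\ge z),\qquad z\in\Z,
\]
and interpolate linearly between integers.

Under $P^\theta_\nu$, let $\wt X$ be the super-Brownian motion with initial measure $\nu$, spatial generator $\frac{\sigma_R^2}{2}\partial_x^2$ and branching mechanism $\lambda\mapsto\frac{\sigma^2}{2}\lambda^2-\theta\lambda$. Its occupation measure is $\wt L_t=\int_0^t\wt X_s\,ds$.

\paragraph{Notation.}
A subscript $nt$ means $[nt]$. We put $\mu=1+\theta/n$ and take $n$ so large that $0<\mu\le2$. The dependence of discrete objects on $n$ is mostly suppressed. We write $\Cc$ for the set of nonnegative $C^\infty$ functions on $\R$ with compact support.

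\begin{theorem}\label{thm-main}
Assume \eqref{ass-jump} and \eqref{ass-off}. If $t\ge0$, $x\ge0$ and $(t,x)\ne(0,0)$, then
\begin{equation}\label{main}
\lim_{n\to\infty}u_{nt}^{\theta/n}(\sqrt n x)=P^\theta_{\delta_0}\big(\wt L_t([x,\infty))>0\big).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{NZ21} the jumps are bounded and the offspring laws have bounded third moments, so \eqref{ass-jump} and \eqref{ass-off} hold. Jumps with a finite fifth moment, an extension indicated there, are covered too. The tail condition in \eqref{ass-jump} is the one known from the critical case \cite{JM,Leh}.
\end{remark}

\begin{remark}
The statement in \cite{NZ21} formally includes $t=x=0$. This point has to be left out, because $u_0^{\theta/n}(0)=1$ while $\wt L_0=0$.
\end{remark}

The idea of the proof is as follows. The probability that one particle has a descendant at or beyond $z$ satisfies a monotone recursion. This recursion is a finite difference scheme for
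\[
\partial_tv=\frac{\sigma_R^2}{2}\partial_x^2v+\theta v-\frac{\sigma^2}{2}v^2,\qquad x>0.
\]
Add a source $\psi\in\Cc$ to the right side, and solve on the whole line from zero initial data. The solution $v_\psi$ is smooth, and it gives a lower bound when $\psi$ vanishes on $[0,\infty)$. For the upper bound we add to $v_\psi$ a barrier of order $x^{-2}$, cut off so as to vanish for $x\ge\eps$. The cutoff spoils the supersolution inequality for the barrier, but only by a bounded amount and only near the origin. We choose $\psi$ to cancel this defect. The sum is then a supersolution, and it equals $v_\psi$ for $x\ge\eps$. Both bounds are thus log-Laplace functionals of $\wt L_t$, so no limit is left to identify.

The ingredients have well-known origins. The recursion is the one used in \cite{LS,NZ17,NZ21}. Barriers of order $x^{-2}$ go back to Keller \cite{Kel} and Osserman \cite{Oss}. Such barriers, and the use of large sources to detect the support, appear for super-Brownian motion in Iscoe \cite{Isc88} and Pinsky \cite{Pin}; large sources are used in \cite{NZ21} as well. B\'erard and Gou\'er\'e \cite{BG} studied a killed branching random walk by building sub- and supersolutions of its convolution equation. Convergence of monotone consistent schemes is a standard principle of numerical analysis \cite{BS}, applied to distributional recursions in \cite{ABL,Mor}. What we add is the cancellation between the cut-off barrier and the source.

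\paragraph{Organization of the paper:}
Section \ref{sec-comp} contains the recursion and its comparison principle, and Section \ref{sec-barrier} the barrier. They are combined in Section \ref{sec-limit} to prove Theorem \ref{thm-main}.

\section{A Discrete Comparison Principle}\label{sec-comp}

Let $Q(p)=1-E[(1-p)^{\xi}]$ for $0\le p\le1$, with $0^0=1$, and let $Q(p)=Q(1)$ for $p>1$. On $[0,\infty)$ this function is nondecreasing, concave and at most $1$, with $Q(0)=0$ and $Q'(0)=\mu$. Hence
\begin{equation}\label{subadd}
Q(p+q)\le Q(p)+Q(q)\le Q(p)+\mu q,\qquad p,q\ge0.
\end{equation}
For $g:\Z\to[0,\infty)$ define
\[
\T g(z)=E\,Q\big(g(z-Y)\big).
\]
The operator $\T$ is monotone, and $\T(g+h)\le\T g+\T h$ by \eqref{subadd}.

Put $w_k(z)=P_1^{\theta/n}(M_k\ge z)$, so that $w_k(z)=1$ for $z\le0$. Given that the initial particle jumps to $y$, each of its children independently has probability $w_k(z-y)$ of founding a family that reaches $[z,\infty)$ by generation $k+1$. Therefore
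\begin{equation}\label{recursion}
w_0(z)=0,\qquad w_{k+1}(z)=\T w_k(z),\qquad z\ge1,\ k\ge0.
\end{equation}

The assumptions on the second moment of $\xi$ enter only through the next lemma.

\begin{lemma}\label{lem-Q}
\begin{itemize}
\item[(i)] Uniformly for $\lambda$ in bounded subsets of $[0,\infty)$,
\[
Q\Big(\frac{\lambda}{n}\Big)=\frac{\lambda}{n}+\frac1{n^2}\Big(\theta\lambda-\frac{\sigma^2}{2}\lambda^2\Big)+o(n^{-2}).
\]
\item[(ii)] There is $c>0$ such that $Q(p)\le\mu p-cp^2$ for all $p\in[0,1]$ and all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le p<1$ we have $-Q''(p)=E[\xi(\xi-1)(1-p)^{\xi-2}]$. For any $m$, this differs from $E[\xi(\xi-1)]$ by at most $m^3p+E[\xi^2;\xi>m]$. By \eqref{ass-off}, $Q''(p)\to-\sigma^2$ as $(n,p)\to(\infty,0)$, and Taylor's formula gives (i).

Next choose $a\in(0,1)$ with $Q''\le-\sigma^2/2$ on $[0,a]$ for all large $n$. Since $\mu p-Q(p)$ is nondecreasing, for $p\in[0,1]$ it is at least $\mu ap-Q(ap)\ge\sigma^2a^2p^2/4$. This is (ii).
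\end{proof}

\begin{lemma}\label{lem-comp}
Fix $t\ge0$. For each large $n$, let $D\subset\Z$ and let $g_k,h_k:\Z\to[0,\infty)$, $0\le k\le[nt]$. Suppose that $g_0\le h_0$ on $\Z$, that $g_k\le h_k$ outside $D$, and that
\[
g_{k+1}\le\T g_k+\delta_n,\qquad h_{k+1}\ge\T h_k-\delta_n\qquad\text{on } D,\ \text{ for } k<[nt],
\]
where $0\le\delta_n=o(n^{-2})$. Then $g_{nt}\le h_{nt}+o(1/n)$ uniformly on $\Z$.
\end{lemma}

\begin{proof}
Let $d_k=\sup_z(g_k(z)-h_k(z))_+$. By monotonicity and \eqref{subadd}, $\T g_k\le\T h_k+\mu d_k$. Thus $d_0=0$ and $d_{k+1}\le\mu d_k+2\delta_n$, so $d_{nt}\le2nt\,e^{|\theta|t}\delta_n$.
\end{proof}

\section{A Barrier Function}\label{sec-barrier}

The function $w_k$ equals $1$ on $z\le0$, whereas the values we are after are of order $1/n$. The following barrier bridges the two scales within a distance $\eps\sqrt n$. It is essential that the function $\psi$ does not depend on $n$.

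\begin{lemma}\label{lem-barrier}
Let $\eps>0$. There exist $\psi\in\Cc$ vanishing on $[3\eps,\infty)$, and functions $B=B^{(n)}:\Z\to[0,1]$ equal to $1$ for $z\le0$ and to $0$ for $z\ge\eps\sqrt n$, such that
\begin{equation}\label{barrier}
\T B(z)\le B(z)+\frac1{n^2}\psi\Big(\frac z{\sqrt n}\Big)+o(n^{-2}),
\end{equation}
uniformly over all $z$ with $B(z)<1$.
\end{lemma}

\begin{proof}
With $c$ from Lemma \ref{lem-Q}(ii), set
\[
C=48\sigma_R^2+\sup_{r>0}r^4P(Y>r/2),\qquad K=\max\big(1,\sqrt{32C/c}\,\big),\qquad\ell=\eps\sqrt n.
\]
For real $r>0$ let
\[
b(r)=\Big(\frac Kr-\frac K\ell\Big)_+^2 .
\]
Define $B(z)=\min(1,b(z))$ for $z\ge1$ and $B(z)=1$ for $z\le0$. The function $b$ is nonincreasing, $C^1$ and piecewise $C^2$, and $b''(r)\le6K^2r^{-4}$ for $r\ne\ell$.

Fix $z$ with $B(z)<1$, so that $z\ge1$ and $B(z)=b(z)$. For every $y\in\Z$,
\[
B(z-y)\le B(z)-yb'(z)+48K^2z^{-4}y^2+\ind_{\{y>z/2\}}.
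\]
Indeed, for $y\le z/2$ this is Taylor's formula for $b$ on $[z/2,\infty)$. For $y>z/2$, the last term is $1$ and the others are nonnegative. Taking $y=Y$ and averaging gives
\[
EB(z-Y)\le B(z)+CK^2z^{-4}.
\]
By the definition of $b$ we have $K/z\le\sqrt{B(z)}+K/\ell$, and so $(K/z)^4\le8B(z)^2+8(K/\ell)^4$. The choice of $K$ then yields
\[
\mu CK^2z^{-4}\le\frac c2B(z)^2+\frac{cK^4}{2\eps^4n^2}.
\]
Now use Jensen's inequality, \eqref{subadd} and Lemma \ref{lem-Q}(ii):
\begin{align*}
\T B(z)&\le Q\big(EB(z-Y)\big)\le Q(B(z))+\mu CK^2z^{-4}\\
&\le B(z)+\frac\theta nB(z)-\frac c2B(z)^2+\frac{cK^4}{2\eps^4n^2}\\
&\le B(z)+\frac A{n^2},\qquad\text{where } A=\frac{\theta^2}{2c}+\frac{cK^4}{2\eps^4}.
\end{align*}
Choose any $\psi\in\Cc$ that is at least $A$ on $[0,2\eps]$ and vanishes on $[3\eps,\infty)$. Then \eqref{barrier} holds for $z\le2\ell$. If $z>2\ell$, then $B(z-Y)=0$ unless $Y>\ell$, so $\T B(z)\le P(Y>\ell)=o(n^{-2})$ by \eqref{ass-jump}.
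\end{proof}

\section{Scaling Limit}\label{sec-limit}

We use the following classical formula, due to Iscoe \cite{Isc86}; see \cite[Chapter 5]{Li} for branching mechanisms with a linear term. For $\psi\in\Cc$,
\begin{equation}\label{laplace}
v_\psi(t,x):=-\log E^\theta_{\delta_0}\exp\Big(-\int\psi(x-y)\,\wt L_t(dy)\Big)
\end{equation}
solves, in the integral (Duhamel) form, the equation
\begin{equation}\label{pde}
\partial_tv=\frac{\sigma_R^2}{2}\partial_x^2v+\theta v-\frac{\sigma^2}{2}v^2+\psi\quad\text{on }[0,\infty)\times\R,\qquad v(0,\cdot)=0.
\end{equation}
The formula is usually written for the process started at $\delta_x$, which is the image of ours under $y\mapsto x-y$.

On each strip $[0,t]\times\R$ the solution is classical, and it is bounded together with each of its partial derivatives. This standard fact can be read off from \eqref{laplace}. The mass $\wt L_t(\R)$ is the time integral of a Feller diffusion and has all moments, so we may differentiate in $x$ under the expectation. The expectation itself is at least $E^\theta_{\delta_0}\exp(-\|\psi\|_\infty\wt L_t(\R))>0$ on the strip. Hence all $x$-derivatives are bounded and continuous, \eqref{pde} holds pointwise, and the equation bounds the remaining derivatives.

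Our first step is to check that $v_\psi$ nearly solves the recursion with a source.

\begin{lemma}\label{lem-cons}
Let $\psi\in\Cc$, $t\ge0$ and $V_k(z)=n^{-1}v_\psi(k/n,z/\sqrt n)$. Uniformly in $0\le k<[nt]$ and $z\in\Z$,
\begin{equation}\label{cons}
V_{k+1}(z)=\T V_k(z)+\frac1{n^2}\psi\Big(\frac z{\sqrt n}\Big)+o(n^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Write $v=v_\psi$ and $(s,x)=(k/n,z/\sqrt n)$. Functions without arguments are evaluated at $(s,x)$. Taylor's formula gives
\[
Ev\big(s,x-Y/\sqrt n\big)=v+\frac{\sigma_R^2}{2n}\partial_x^2v+o(1/n),
\]
because the remainder is at most a constant times $n^{-1}E[Y^2\min(1,|Y|/\sqrt n)]$. The function $\theta v-\frac{\sigma^2}2v^2$ is uniformly Lipschitz in space, so shifting its argument by $Y/\sqrt n$ changes its mean by $O(n^{-1/2})$. By Lemma \ref{lem-Q}(i) and \eqref{pde},
\begin{align*}
\T V_k(z)&=\frac vn+\frac1{n^2}\Big(\frac{\sigma_R^2}2\partial_x^2v+\theta v-\frac{\sigma^2}2v^2\Big)+o(n^{-2})\\
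&=\frac vn+\frac{\partial_tv-\psi(x)}{n^2}+o(n^{-2}).
\end{align*}
Since $V_{k+1}(z)=v/n+\partial_tv/n^2+O(n^{-3})$, this proves \eqref{cons}.
\end{proof}

Define
\[
\phi(t,x)=-\log P^\theta_{\delta_0}\big(\wt L_t((x,\infty))=0\big)\in[0,\infty].
\]
If $\psi\in\Cc$ vanishes on $[a,\infty)$, the integral in \eqref{laplace} is zero whenever $\wt L_t((x-a,\infty))=0$. Hence
\begin{equation}\label{v-phi}
v_\psi(t,x)\le\phi(t,x-a).
\end{equation}
Take $a=0$ and let $\psi$ increase to $+\infty$ at every point of $(-\infty,0)$. The exponential in \eqref{laplace} then decreases to the indicator of $\{\wt L_t((x,\infty))=0\}$, so
\begin{equation}\label{phi-sup}
\phi(t,x)=\sup\big\{v_\psi(t,x):\ \psi\in\Cc,\ \psi=0\text{ on }[0,\infty)\big\}.
\end{equation}

The next proposition is the core of the argument.

\begin{proposition}\label{prop-bounds}
Let $t\ge0$ and $0<3\eps<x$, and let $z_n$ be integers with $z_n/\sqrt n\to x$. Then $\phi(t,x)<\infty$, and
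\[
\phi(t,x)\le\liminf_{n\to\infty}nw_{nt}(z_n)\le\limsup_{n\to\infty}nw_{nt}(z_n)\le\phi(t,x-3\eps).
\]
\end{proposition}

\begin{proof}
For any $\psi\in\Cc$, the functions of Lemma \ref{lem-cons} satisfy $V_0=0$ and $nV_{nt}(z_n)\to v_\psi(t,x)$.

\emph{Lower bound.} Let $\psi\in\Cc$ vanish on $[0,\infty)$. For large $n$ and $k\le[nt]$ we have $V_k\le1=w_k$ on $z\le0$. By \eqref{recursion} and \eqref{cons}, Lemma \ref{lem-comp} applies with $g_k=V_k$, $h_k=w_k$ and $D=\{z\ge1\}$. It gives $v_\psi(t,x)\le\liminf nw_{nt}(z_n)$. Now take the supremum over $\psi$ and use \eqref{phi-sup}.

\emph{Upper bound.} Take $\psi$ and $B$ from Lemma \ref{lem-barrier}, and let $D=\{B<1\}\subset\{z\ge1\}$. We have $w_0\le B$ everywhere, and $w_k\le1=B$ outside $D$. On $D$, the source terms in \eqref{barrier} and \eqref{cons} cancel:
\[
\T(V_k+B)\le\T V_k+\T B\le V_{k+1}+B+o(n^{-2}).
\]
So Lemma \ref{lem-comp} applies with $g_k=w_k$ and $h_k=V_k+B$. Since $B(z_n)=0$ for large $n$, it gives
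\[
\limsup_{n\to\infty}nw_{nt}(z_n)\le v_\psi(t,x).
\]
The right side is at most $\phi(t,x-3\eps)$ by \eqref{v-phi}. It is also finite, so the lower bound shows that $\phi(t,x)<\infty$.
\end{proof}

A convexity argument closes the gap between the two bounds.

\begin{lemma}\label{lem-cont}
For each $t\ge0$, the function $\phi(t,\cdot)$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\psi\in\Cc$ vanish on $[0,\infty)$. As $\wt L_t$ increases with $t$, \eqref{laplace} shows that $\partial_tv_\psi\ge0$. For $x>0$, equation \eqref{pde} therefore gives
\[
\frac{\sigma_R^2}2\partial_x^2v_\psi\ge\frac{\sigma^2}2v_\psi^2-\theta v_\psi\ge-\frac{\theta^2}{2\sigma^2}.
\]
Thus $v_\psi(t,x)+\kappa x^2$ is convex in $x>0$, where $\kappa=\theta^2/(2\sigma^2\sigma_R^2)$. By \eqref{phi-sup}, so is $\phi(t,x)+\kappa x^2$. This function is finite by Proposition \ref{prop-bounds}, and a finite convex function on an open interval is continuous.
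\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $x>0$ and $t\ge0$. Proposition \ref{prop-bounds} and Lemma \ref{lem-cont} show that $nw_{nt}(z_n)\to\phi(t,x)$ for any integers $z_n$ with $z_n/\sqrt n\to x$. The $n$ initial families are independent, so
\[
u_{nt}^{\theta/n}(z_n)=1-\big(1-w_{nt}(z_n)\big)^n\longrightarrow1-e^{-\phi(t,x)}.
\]
Applying this to $z_n=[\sqrt nx]$ and $z_n=[\sqrt nx]+1$, we get the same limit for the interpolated value $u_{nt}^{\theta/n}(\sqrt nx)$. Moreover,
\[
1-e^{-\phi(t,x)}\le P^\theta_{\delta_0}\big(\wt L_t([x,\infty))>0\big)\le1-e^{-\phi(t,x-\eps)}
\]
for every $\eps>0$. Letting $\eps\downarrow0$ and using Lemma \ref{lem-cont} once more proves \eqref{main}.

Finally let $x=0$ and $t>0$. The left side of \eqref{main} is $1$. By the branching property, $\wt L_t$ is distributed as the sum of the occupation measures of $m$ independent super-Brownian motions started at $\delta_0/m$. Each of these measures is almost surely nonzero and has a law invariant under reflection, so it charges $[0,\infty)$ with probability at least $1/2$. The right side of \eqref{main} is therefore at least $1-2^{-m}$ for every $m$, and equals $1$.
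\end{proof}

\end{document}
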